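\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\journal{ }

\begin{document}
\begin{frontmatter}

\title{Minimax estimation of the dimension of a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ random points on an unknown submanifold of $\R^m$ with reach bounded below, we determine the minimax probability of error in estimating its dimension. For deciding between dimensions $d<d'$, it is $n^{-2n(d'-d)/d}$ up to a factor $e^{O(n)}$. This closes the gap between the bounds $n^{-2n(d'-d)}$ and $n^{-n(d'-d)/d}$ of Kim, Rinaldo and Wasserman. The estimator selects, for each candidate dimension, the largest rolling radius that is compatible with the data. We also obtain the sharp dependence on the reach, the volume and the level of bounded or Gaussian noise, and the order of the error exponent at every sample size. Under bounded noise, the optimal rate is attained in time quadratic in $n$.
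\end{abstract}

\begin{keyword}
Intrinsic dimension \sep minimax rate \sep reach \sep rolling condition
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

Let $\cX_n=(X_1,\dots,X_n)$ be a random sample from a distribution on an unknown compact submanifold $M$ of $\R^m$. Dimension estimation is the problem of recovering $\dim M$, known to lie in a set $\cD\subset\{1,\dots,m\}$, from the sample. If $\mathcal{P}_d$ is the model in dimension $d$, the difficulty of the problem is measured by the minimax risk
\begin{equation}\label{risk}
R_n(\cD)=\inf_{\tilde d}\ \max_{d\in\cD}\ \sup_{P\in\mathcal{P}_d}\PP(\tilde d\neq d),
\end{equation}
where the infimum runs over all estimators.

The dimension is an input of most methods for nonlinear dimension reduction, such as \cite{isomap}. It is also needed to estimate the manifold, its tangent spaces or its curvature, and it governs the rates in these problems, see \cite{al} and \cite{divol}. A review of dimension estimators is given in \cite{cs}. Three families of them are relevant here.

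\emph{Projection methods} fit linear subspaces to small neighbourhoods and count the directions that are needed, see \cite{fo}.

\emph{Scaling methods} use the fact that a ball of radius $s$ has probability of order $s^d$, see \cite{gp} and \cite{lb}. Sufficient sample sizes that do not depend on $m$ were obtained in \cite{bjpr}, through Wasserstein distances, and in \cite{gs}, through counts of close pairs.

\emph{Graph methods} use the length of a tree or a path through the sample, see \cite{ch}. Kim, Rinaldo and Wasserman \cite{krw} used a travelling salesman path to study (\ref{risk}) for bounded densities on submanifolds of a cube with reach bounded below. For $d<d'$ they proved that
\begin{equation}\label{old}
c^n\,n^{-2n(d'-d)}\leq R_n(\{d,d'\})\leq C^n\,n^{-n(d'-d)/d}.
\end{equation}
When all dimensions are allowed, their bounds are $c^nn^{-2n}$ and $C^nn^{-n/(m-1)}$. The risk is therefore superexponentially small. However, the exponents in (\ref{old}) differ by the factor $2d$, so they do not match for any pair of dimensions. To our knowledge, the right exponent has remained unknown.

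Our approach comes from set estimation. Rodr\'iguez-Casal and Saavedra-Nieves \cite{rs} reconstruct a density level set along whose boundary a ball of unknown radius rolls freely. They select the largest radius for which the hull of the points classified as interior avoids the points classified as exterior, and they leave a margin to absorb the classification error. The true radius is always compatible with the data, so the selected radius can only err upwards. A fraction of it then gives a hull that is accurate to second order.

We use the same selection with one radius for each candidate dimension. At the true dimension, the selected radius is never small. Below the true dimension, it is large only if most observations fall in a thin hull of the remaining ones. The second order accuracy of this hull doubles the exponent of the upper bound in (\ref{old}). With a new lower bound, this gives
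\[
R_n(\{d,d'\})=n^{-2n(d'-d)/d}\,e^{O(n)}.
\]

Section \ref{s2} defines the radius and the dimension estimator. The minimax rates, with and without noise, are stated in Section \ref{s3}. Section \ref{s4} treats computation and the case of unknown reach. Conclusions are drawn in Section \ref{s5}, and Section \ref{s6} contains the proofs. Appendix A recalls two known facts about the reach, and Appendix B proves the auxiliary geometric results.

\section{Selection of the rolling radius}\label{s2}

We write $B(x,s)$ for a closed Euclidean ball, $\oplus$ for the Minkowski sum and $\vol$ for the Hausdorff measure in the dimension of the manifold at hand. For $e<m$, the space $\R^e$ is identified with $\R^e\times\{0\}\subset\R^m$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.

The reach of $M$ is the largest $\tau$ such that every point at distance less than $\tau$ from $M$ has a unique nearest point in $M$. Manifolds need not be connected. Two models for the law of $X_1$ in dimension $d$ are considered:

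\begin{description}
\item[A.] $M$ is a compact $d$-dimensional $\mathcal{C}^2$ submanifold of $[-1,1]^m$, possibly with boundary or corners, with reach at least $\tau\in(0,1]$. The density of $X_1$ on $M$ is at most $f$, where $f\geq1$.
\item[B.] $M$ is a compact $d$-dimensional $\mathcal{C}^2$ submanifold of $\R^m$ without boundary, with reach at least $\tau>0$ and $\vol M\leq K\tau^d$. The density of $X_1$ on $M$ is at most $a/\vol M$, where $a\geq1$.
\end{description}

Up to scale, (A) is the model of \cite{krw} without its additional conditions on the local reach, on geodesics and on the volume of small balls. Model (B) involves no bound on the ambient space. The observations are $\cY_n=(Y_1,\dots,Y_n)$ with $Y_i=X_i+\xi_i$, and the noise satisfies one of the following assumptions:

\begin{description}
\item[N.] $n^{-1}\sum_i\|\xi_i\|\leq\sigma$. The $\xi_i$ may depend on each other and on $\cX_n$ in any way.
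\item[G.] The $\xi_i$ are independent $N(0,\sigma^2I_m)$ vectors, independent of $\cX_n$.
\end{description}

Under (N), the supremum in (\ref{risk}) also runs over the noise. The value $\sigma=0$ gives the noiseless problem. The shape restriction that we use makes sense for any set $A\subset\R^m$, finite or not:

\begin{description}
\item[$(R^d_r)$] For every $x\in A$ there is a $d$-dimensional linear subspace $T_x$ such that $\dist(y-x,T_x)\leq\|y-x\|^2/(2r)$ for all $y\in A$.
\end{description}

Equivalently, every open ball of radius $r$ that is tangent to $x+T_x$ at $x$ misses $A$. By Proposition \ref{federer}, a $d$-dimensional manifold with reach at least $\tau$ satisfies $(R^d_\tau)$, and so do its subsets. To allow for noise, each point is given a margin.

\begin{definition}\label{flat}
A tuple $(y_1,\dots,y_n)$ is $(d,r,D)$-flat if there are $d$-dimensional subspaces $T_i$ and numbers $D_i\geq0$ with $n^{-1}\sum_iD_i\leq D$ such that
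\[
\dist(y_j-y_i,T_i)\leq\frac{\|y_j-y_i\|^2}{2r}+D_i+D_j\quad\mbox{for all }i,j.
\]
\end{definition}

\begin{definition}\label{est}
The rolling radius of the data in dimension $d$ is
\[
\hat r_d(D)=\sup\{\gamma>0:\cY_n\mbox{ is }(d,\gamma,D)\mbox{-flat}\}.
\]
For a threshold $r>0$, the dimension estimator is
\[
\hat d(r,D)=\min\{d\in\cD:\hat r_d(D)\geq r\},
\]
with the value $\max\cD$ if this set is empty.
\end{definition}

The subspaces and the margins range over compact sets. Hence $\hat r_d(D)\geq r$ if and only if $\cY_n$ is $(d,r,D)$-flat, and this is a closed condition on $\cY_n$. Clearly, $\hat r_d(D)$ is nondecreasing in $d$. The radius $\hat r_d(0)$ is the reach estimator of \cite{reach}, which takes the tangent spaces as given, maximized over those spaces.

The next result contains the one-sided property of the selected radius. It also reduces the noisy problem to the noiseless one.

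\begin{proposition}\label{onesided}
Suppose that $n^{-1}\sum_i\|\xi_i\|\leq\sigma$. If one of $\cX_n$ and $\cY_n$ is $(d,r,D)$-flat, then the other is $(d,r/2,D+2\sigma)$-flat. Consequently, under (A) or (B), the estimator $\hat d(\tau/2,2\sigma)$ never exceeds $\dim M$, and it takes a value $d<\dim M$ only if $\cX_n$ is $(d,\tau/4,4\sigma)$-flat.
\end{proposition}

\section{Minimax results}\label{s3}

We first study the radius, and then the dimension estimator built from it.

\subsection{The radius below the true dimension}

Theorem \ref{tail} is the basic inequality. It requires no manifold structure.

\begin{theorem}\label{tail}
Let $1\leq d<d'\leq m$ and $r>0$. Let $P$ be concentrated on a union of at most $K$ sets of diameter at most $r/24$, and suppose that
\[
P(B(x,s))\leq\frac aK\Big(\frac sr\Big)^{d'}\quad\mbox{for all }x\in\R^m\mbox{ and }0<s\leq r/24.
\]
If $\cX_n$ is a random sample from $P$, then for all $n\geq1$ and $D\geq0$,
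\[
\PP\big(\cX_n\mbox{ is }(d,r,D)\mbox{-flat}\big)\leq\left[Ca\left\{\Big(\frac Kn\Big)^{2/d}+\frac Dr\right\}^{d'-d}\right]^n,
\]
where $C$ depends only on $d'$.
\end{theorem}

\subsection{Rates for the resulting estimator of the dimension}

\begin{theorem}\label{cube}
Let $1\leq d<d'\leq m$. Under (A) and (N), for all $n\geq1$,
\[
R_n(\{d,d'\})^{1/n}\asymp\min\left[1,\ f\tau^{d'-m}\left\{(n\tau^m)^{-2/d}+\frac\sigma\tau\right\}^{d'-d}\right],
\]
with constants that depend only on $m$. The upper bound is attained by $\hat d(\tau/2,2\sigma)$.
\end{theorem}

\begin{corollary}\label{gap}
Under (A), with $m\geq2$, $\tau$ and $f$ fixed and without noise,
\[
R_n(\{d,d'\})=n^{-2n(d'-d)/d}e^{O(n)},\qquad R_n(\{1,\dots,m\})=n^{-2n/(m-1)}e^{O(n)}.
\]
\end{corollary}

Thus the upper bound in (\ref{old}) is never sharp, and the lower bound is sharp only for $d=1$. Our lower bound does not rely on the absence of the additional conditions of \cite{krw}. For fixed $\tau$, it needs only two flat cubes and smooth perturbations of one of them, which can be taken as small as desired in the $\mathcal{C}^2$ norm. The next theorem gives the same rate for uniform laws on manifolds without boundary. It also shows that the ambient dimension enters Theorem \ref{cube} only through the volume that fits in the cube.

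\begin{theorem}\label{intrinsic}
Let $1\leq d<d'<m$. There is $K_0$, depending only on $d'$, such that the following holds under (B) for all $K\geq K_0$ and $n\geq1$.
\begin{enumerate}
\item[(a)] Under (N), with constants that depend only on $d'$,
\[
R_n(\{d,d'\})^{1/n}\asymp\min\left[1,\ a\left\{\Big(\frac Kn\Big)^{2/d}+\frac\sigma\tau\right\}^{d'-d}\right].
\]
\item[(b)] Under (G) with $0<\sigma\leq\tau/2$, with constants that depend only on $m$ and $a$,
\[
R_n(\{d,d'\})^{1/n}\asymp\min\left[1,\ \left\{\Big(\frac Kn\Big)^{2/d}+\frac\sigma\tau\sqrt{\log\frac\tau\sigma}\right\}^{d'-d}\right].
\]
\end{enumerate}
Both upper bounds are attained by $\hat d(\tau/2,D)$ for a suitable $D$.
\end{theorem}

Up to a logarithm, $\tau(K/n)^{2/d}$ is the rate at which a $d$-dimensional manifold can be located in Hausdorff distance, see \cite{divol}. So the $n$-th root of the noiseless risk is the largest mass that a $d'$-dimensional law of the model can give to a tube of that width around a $d$-dimensional manifold.

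These results say little when $n$ is of order $K$ or smaller. In that range the information comes from close pairs of observations. Combining the two ranges gives the order of the error exponent for every $n$.

\begin{theorem}\label{alln}
Let $2\leq d^*<m$. Under (B) without noise, for all $K\geq K_0(d^*)$ and $n\geq1$,
\[
\tfrac12\,e^{-Cn\log(1+n/K)}\leq R_n(\{1,\dots,d^*\})\leq C\,e^{-cn\log(1+n/K)},
\]
where $c$ and $C$ depend only on $d^*$ and $a$.
\end{theorem}

Hence the smallest sample size that guarantees an error probability $e^{-\ell}\leq1/4$ is of order $\ell/\log(1+\sqrt{\ell/K})$. For $\ell\leq K$ this is of order $\sqrt{K\ell}$. The sufficiency of order $\sqrt K$ points, for uniform laws and a fixed confidence level, is due to \cite{gs}.

\section{Data-driven estimation algorithm}\label{s4}

Definition \ref{est} involves an optimization over subspaces. When $\|\xi_i\|\leq\sigma$ for every $i$, it can be replaced by Gram--Schmidt orthogonalization with pivoting.

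\medskip\noindent\underline{Computation of the estimator:}
\begin{enumerate}
\item For all $i,j$, put $v_{ij}=(Y_j-Y_i)/(\|Y_j-Y_i\|^2/\tau+4\sigma)$, with $v_{ij}=0$ if $Y_j=Y_i$. Put $d=0$.
\item For each $i$, find a longest vector among $v_{i1},\dots,v_{in}$, and replace these $n$ vectors by their projections on its orthogonal complement. Increase $d$ by one.
\item If $d=\max\cD$, or if $d\in\cD$ and $\max_{i,j}\|v_{ij}\|\leq2^d$, return $d$. Otherwise go back to step 2.
\end{enumerate}

\begin{proposition}\label{algo}
If $\|\xi_i\|\leq\sigma$ for every $i$, the algorithm uses $O(n^2m\dim M)$ arithmetic operations. Its error satisfies the upper bounds of Theorem \ref{cube}, Corollary \ref{gap} and Theorem \ref{intrinsic} (a).
\end{proposition}

Neither $f$, $a$ nor $K$ is used by the algorithm. If $\tau$ is also unknown, any threshold $r_n\to0$ can take its place. This multiplies the $n$-th root of the error by a factor that diverges as slowly as desired. In contrast with level set estimation in \cite{rs}, some loss is unavoidable.

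\begin{theorem}\label{adapt}
Let $\sigma=0$, $\cD=\{1,\dots,m\}$ and $2\leq d'<m$.
\begin{enumerate}
\item[(a)] Under (B) in dimension $d'$, whenever $r_n\leq\tau$,
\[
\PP\big(\hat d(r_n,0)\neq d'\big)\leq\left[Ca\Big(\frac Kn\Big)^{2/(d'-1)}\Big(\frac{\tau}{r_n}\Big)^{2d'/(d'-1)}\right]^n,
\]
where $C$ depends only on $d'$. In dimension one the error is zero.
\item[(b)] Let $\tilde d_n$ be estimators such that, for every fixed $\tau$, $K$ and $a$, the $n$-th root of their maximal error over (B) in dimension $d'-1$ tends to zero. Then, under the uniform law on a certain fixed compact $d'$-dimensional manifold without boundary,
\[
n^{2/(d'-1)}\,\PP(\tilde d_n\neq d')^{1/n}\to\infty.
\]
\end{enumerate}
\end{theorem}

For instance, $r_n=1/\log n$ gives the optimal coefficient of $n\log n$ in the exponent with no knowledge of the parameters.

\section{Conclusions and extensions}\label{s5}

Selecting the largest rolling radius compatible with the data gives a minimax estimator of the dimension. The exponent left open by (\ref{old}) is $2(d'-d)/d$. Bounded noise leaves the rate unchanged as long as it is below the Hausdorff resolution of the sample, and Gaussian noise costs a further square root of a logarithm.

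Some questions remain. The $n$-th root of the risk has been determined up to a constant factor, and we do not identify that constant. The constants for Gaussian noise depend on $m$, and Proposition \ref{algo} does not cover that case. Finally, smoother manifolds should allow faster rates, with polynomial patches in the place of tangent planes.

\section{Proofs}\label{s6}

Throughout this section, $p=d'-d$.

\medskip\noindent\textbf{Proof of Proposition \ref{onesided}:}

By symmetry, suppose that $\cX_n$ is flat, with subspaces $T_i$ and margins $D_i$. Put $e=\|\xi_i\|+\|\xi_j\|$ and $t=\|Y_j-Y_i\|$. If $e\leq r$, then
\[
\dist(Y_j-Y_i,T_i)\leq\frac{(t+e)^2}{2r}+D_i+D_j+e\leq\frac{t^2}{r}+D_i+D_j+2e.
\]
If $e>r$, the last bound still holds, because the distance is at most $t\leq t^2/r+r/4$. So $\cY_n$ is flat with radius $r/2$ and margins $D_i+2\|\xi_i\|$.

By Proposition \ref{federer}, $\cX_n$ is $(\dim M,\tau,0)$-flat. Hence $\hat r_{\dim M}(2\sigma)\geq\tau/2$. If the estimator equals $d$, then $\cY_n$ is $(d,\tau/2,2\sigma)$-flat, and so $\cX_n$ is $(d,\tau/4,4\sigma)$-flat. \qed

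\medskip\noindent\textbf{Proof of Theorem \ref{tail}:}

By scaling, let $r=1$. Let $S$ be the union of the closures of the $K$ sets. For $h>0$, a finite family $A$ of points of $S$ is called \emph{$h$-thin} if for every $x\in A$ there is a $d$-dimensional subspace $T_x$ such that
\[
\dist(y-x,T_x)\leq\tfrac12\|y-x\|^2+h^2\quad\mbox{for all }y\in A.
\]
Subfamilies of an $h$-thin family are $h$-thin. The role of the $r$-convex hull of \cite{rs} is played by
\[
H_h(A)=\Big\{y_0+\sum_{l=1}^d\lambda_l(y_l-y_0)\Big\}\oplus B\big(0,2(d+1)h^2\big),
\]
where $y_0,\dots,y_d$ range over the points of $A$ with $\|y_l-y_0\|\leq h$, repetitions allowed, and $\lambda_1,\dots,\lambda_d$ range over $[-1,1]$. This is an enlarged version of the local convex hulls used in \cite{divol}.

\begin{lemma}\label{hull}
There is $c_0\in(0,1/3]$, depending only on $d$, such that for $h\leq c_0$ and every $h$-thin family $A$:
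\begin{enumerate}
\item[(a)] $A\subset H_h(A_0)$ for some subfamily $A_0$ with at most $CKh^{-d}$ members;
\item[(b)] $P(H_h(A))\leq Cah^{2p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $A$ with mutual distances larger than $h$. For distinct $x,y\in Z$ we have $h^2\leq\|y-x\|^2$, so $Z$ satisfies $(R^d_{1/3})$. Lemma \ref{packing} gives $|Z|\leq CKh^{-d}$.

(a) Assign each point of $A$ to some $z\in Z$ at distance at most $h$. Fix $z$, and let $\Pi$ be the orthogonal projection on $T_z$. The vectors $\Pi(y-z)$, for $y$ assigned to $z$, span a space of some dimension $e\leq d$. Choose $y_1,\dots,y_e$ among these points so that the vectors $\Pi(y_l-z)$ span a parallelepiped of maximal volume. By Cramer's rule, every $y$ assigned to $z$ satisfies $\Pi(y-z)=\sum_l\lambda_l\Pi(y_l-z)$ with $|\lambda_l|\leq1$. The components of $y-z$ and of the $y_l-z$ normal to $T_z$ have norm at most $3h^2/2$. Therefore
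\[
\Big\|y-z-\sum_l\lambda_l(y_l-z)\Big\|\leq\tfrac32(d+1)h^2.
\]
It suffices to let $A_0$ consist of the points $z,y_1,\dots,y_e$, for all $z\in Z$.

(b) Let $x=y_0+\sum_l\lambda_l(y_l-y_0)$ be as in the definition of the hull, and take $z\in Z$ with $\|y_0-z\|\leq h$. All the $y_l$ are within $2h$ of $z$, and hence within $3h^2$ of $z+T_z$. So $x$ is within $3(2d+1)h^2$ of the disc $(z+T_z)\cap B(z,(d+1)h)$. This disc is covered by $Ch^{-d}$ balls of radius $h^2$. Thus $H_h(A)$ is covered by $CKh^{-2d}$ balls of radius $C_1h^2$, where $C_1$ depends only on $d$. If $C_1c_0^2\leq1/24$, each of these balls has probability at most $C(a/K)h^{2d'}$.
\end{proof}

The rest of the proof is a sample compression argument in the sense of \cite{lw}, carried out on all scales at once. Put
\[
\eta=(K/n)^{2/d}+D,\qquad h_j^2=2^{j+1}\eta,
\]
and let $J\geq0$ be the first integer with $h_J>c_0$.

\smallskip\noindent\underline{Step 1: levels.} Suppose that $\cX_n$ lies in $S$ and is flat with margins $D_i$. Let $u_i$ be the smaller of $J$ and the first $j\geq0$ with $D_i\leq2^j\eta$. Starting from $B_{-1}=\emptyset$, define sets of indices for $j=0,\dots,J$ as follows. Put
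\[
I_j=B_{j-1}\cup\{i:u_i=j\}.
\]
If $j<J$, every $i\in I_j$ has $D_i\leq2^j\eta$, so $(X_i)_{i\in I_j}$ is $h_j$-thin. In this case, let $B_j\subset I_j$ index the subfamily given by Lemma \ref{hull} (a). Put $B_J=\emptyset$.

Each index $i$ belongs to $I_j\setminus B_j$ for exactly one $j$, which we call $v_i$. Then $u_i\leq v_i$ and
\begin{equation}\label{Bj}
B_j=\{i:u_i\leq j<v_i\}.
\end{equation}
For $j<J$, Lemma \ref{hull} (a) and Markov's inequality give
\[
\#\{i:v_i>j\}\leq|B_j|+\#\{i:u_i>j\}\leq CKh_j^{-d}+n2^{-j}\leq Cn2^{-j/2}.
\]
Summing over $j$, we obtain
\begin{equation}\label{sumv}
\sum_iv_i\leq C_2n
\end{equation}
for an integer $C_2$ that depends only on $d$. The number of pairs $(u,v)$ of nonnegative integer vectors with $u\leq v$ and (\ref{sumv}) is at most $\binom{(C_2+1)n}{n}^2\leq C^n$.

\smallskip\noindent\underline{Step 2: probability of given levels.} Fix such a pair with $v_i\leq J$ for all $i$, and define $B_j$ by (\ref{Bj}). For $j<J$, let $F_j$ be the event that the family $(X_l)_{l\in B_j}$ is $h_j$-thin and that its hull $H_{h_j}$ contains every $X_i$ with $v_i=j$. By Step 1, a flat sample belongs to $\bigcap_{j<J}F_j$ for some pair $(u,v)$.

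The event $F_j$ depends only on the $X_i$ with $v_i\geq j$. Its hull depends only on those with $v_i>j$. By independence and Lemma \ref{hull} (b),
\[
\PP(F_j\mid X_i:v_i>j)\leq\big(Cah_j^{2p}\big)^{\#\{i:v_i=j\}}.
\]
Integrating out the levels in the order $j=0,1,\dots$ gives
\[
\PP\Big(\bigcap_{j<J}F_j\Big)\leq\prod_{i:v_i<J}Cah_{v_i}^{2p}.
\]
The hypotheses force $a\geq1$, because $P$ has total mass one. Since $h_J>c_0$, we may enlarge $C$ and extend the product to all $i$. By (\ref{sumv}), it is then at most
\[
(Ca\eta^p)^n\,2^{p\sum_i(v_i+1)}\leq(C'a\eta^p)^n.
\]
A union bound over the pairs $(u,v)$ completes the proof. \qed

\medskip\noindent\textbf{Proof of Theorems \ref{cube} and \ref{intrinsic}, upper bounds:}

Let $M$ have dimension $d'$, and let $r\leq\tau$. By Corollary \ref{upvol}, $\vol(M\cap B(x,s))\leq Cs^{d'}$ for $s\leq r/24$.

Under (A), the cube is covered by $Cr^{-m}$ sets of diameter $r/24$. Theorem \ref{tail} applies with $Cr^{-m}$ in the place of $K$ and a multiple of $fr^{d'-m}$ in the place of $a$. Hence
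\begin{equation}\label{upA}
\PP\big(\cX_n\mbox{ is }(d,r,D)\mbox{-flat}\big)\leq\Big[Cfr^{d'-m}\big\{(nr^m)^{-2/d}+D/r\big\}^p\Big]^n.
\end{equation}
Under (B), Proposition \ref{nsw} covers $M$ by $C\vol M/r^{d'}$ such sets. Theorem \ref{tail} applies with this number in the place of $K$ and a multiple of $a$ in the place of $a$. Hence, with $C$ depending only on $d'$,
\begin{equation}\label{upB}
\PP\big(\cX_n\mbox{ is }(d,r,D)\mbox{-flat}\big)\leq\left[Ca\left\{\Big(\frac{K\tau^{d'}}{nr^{d'}}\Big)^{2/d}+\frac Dr\right\}^p\right]^n.
\end{equation}
With $r=\tau/4$ and $D=4\sigma$, Proposition \ref{onesided} gives the upper bounds under (N).

Under (G), put $\bar\sigma=\sigma\big(\sqrt m+\sqrt{2p\log(\tau/\sigma)}\big)$. The average $n^{-1}\sum_i\|\xi_i\|$ has mean at most $\sigma\sqrt m$, and it is a $(\sigma/\sqrt n)$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, it exceeds $\bar\sigma$ with probability at most $(\sigma/\tau)^{np}$. Outside this event, Proposition \ref{onesided} holds with $\bar\sigma$ in the place of $\sigma$. Since $\sigma\leq\bar\sigma\leq C\sigma\sqrt{\log(\tau/\sigma)}$, inequality (\ref{upB}) shows that $\hat d(\tau/2,2\bar\sigma)$ attains the bound in Theorem \ref{intrinsic} (b). \qed

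\medskip\noindent\textbf{Proof of Theorems \ref{cube} and \ref{intrinsic}, lower bounds:}

We use Le Cam's argument. If a mixture of laws of $\cY_n$ in dimension $d$ and a law of $\cY_n$ in dimension $d'$ both dominate a measure of mass $\beta$, then $R_n(\{d,d'\})\geq\beta/2$. As in \cite{krw}, a random manifold is passed through a collection of thin boxes. There the boxes are strung along a curve. Here they form a $d$-dimensional array, which allows them to be much thicker.

\smallskip\noindent\underline{Step 1: the construction.} A \emph{frame} consists of two compact manifolds $M$ and $M'$, of dimensions $d$ and $d'$ and with reach at least $2\tau$, and of points $b_1,\dots,b_k$ at mutual distances at least $(\sqrt{d'}+2)\tau$, such that
\begin{align*}
b_l+[0,\tau]^d&\subset M, &\vol M&\leq C_0k\tau^d,\\
b_l+[0,\tau]^{d'}&\subset M', &\vol M'&\leq C_0k\tau^{d'}.
\end{align*}
Fix a frame and a number $a\geq1$. In this step the constants depend only on $d'$ and $C_0$.

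Let $L=\lceil(n/k)^{1/d}\rceil$ and $h=\tau/L$. Divide the cubes $b_l+[0,\tau]^d$ into a total of $N=kL^d\geq n$ cubes of side $h$, with centres $z_1,\dots,z_N$. Let $\Delta_i$ be the $d$-dimensional disc of radius $h/4$ about $z_i$ in its cube. For $0<w\leq\tau$, put
\[
W=\{0\}^d\times[0,w]^p,\qquad U_i=\Delta_i\oplus W,\qquad U=\bigcup_iU_i\subset M'.
\]
Then $\vol U\asymp k\tau^dw^p$ and $\vol U\leq\vol M'/2$. Let $\lambda$ be the uniform probability on $U$. Let $E$ be the set of $n$-tuples whose points lie in $n$ different boxes $U_i$. Since $N\geq n$,
\begin{equation}\label{distinct}
\lambda^n(E)=\prod_{i<n}(1-i/N)\geq n!/n^n\geq e^{-n}.
\end{equation}

Let $P'$ be the law on $M'$ with density $\min\{a/\vol M',1/(2\vol U)\}$ on $U$ and constant density elsewhere. The value on $U$ is at least $1/\vol M'$, so the density is at most $a/\vol M'$ everywhere. On $U$ we have
\begin{equation}\label{alt}
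P'=q\lambda,\qquad q\asymp\min\{1,a(w/\tau)^p\}.
\end{equation}

We now construct, for two values of $w$, a mixture $\bar P$ of laws of $\cY_n$ in dimension $d$ such that
\begin{equation}\label{null}
\bar P\geq c^n\lambda^n\quad\mbox{on }E.
\end{equation}

First, let $w=c_1h^2/\tau$ with $c_1$ small. Fix a smooth radial function $\chi:\R^m\to[0,1]$ that equals one on $B(0,1/4)$ and vanishes outside $B(0,1/3)$. For $\omega\in W^N$, put
\[
\Phi_\omega(x)=x+\sum_{i=1}^N\chi\Big(\frac{x-z_i}{h}\Big)\omega_i,\qquad M_\omega=\Phi_\omega(M).
\]
The terms of the sum have disjoint supports. Therefore, in operator norm,
\begin{equation}\label{deriv}
\|\nabla\Phi_\omega-I\|\leq Cw/h,\qquad\|\nabla^2\Phi_\omega\|\leq Cw/h^2.
\end{equation}
For small $c_1$, Lemma \ref{diffeo} shows that $M_\omega$ has reach at least $\tau$ and volume comparable to that of $M$. Let $P_\omega$ be the uniform law on $M_\omega$. The discs $\Delta_i+\omega_i$ lie in $M_\omega$, and $P_\omega$ dominates $c$ times the uniform law on their union. Draw the $\omega_i$ independently and uniformly from $W$. Points on different discs then have independent uniform heights. So $\bar P=\mathbb{E}P_\omega^n$ satisfies (\ref{null}).

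Second, if $\sigma>0$, let $w=\min\{\tau,\sigma/\sqrt p\}$. Take the $X_i$ uniform on $M$ and the $\xi_i$ uniform on $W$, all independent. Assumption (N) holds and the law of $Y_i$ dominates $c\lambda$. Again (\ref{null}) follows.

The larger of the two values of $w$ satisfies $w/\tau\asymp\min\{1,(k/n)^{2/d}+\sigma/\tau\}$. By (\ref{distinct})--(\ref{null}), the measures $\bar P$ and $(P')^n$ dominate a common measure of mass at least
\begin{equation}\label{overlap}
\Big(c\min\Big[1,\ a\big\{(k/n)^{2/d}+\sigma/\tau\big\}^p\Big]\Big)^n.
\end{equation}

\smallskip\noindent\underline{Step 2: a frame for (B).} For $e<m$, fix a smooth compact hypersurface $S_e$ of $\R^{e+1}$, without boundary, that contains $[0,1]^e$ and has reach at least 2. A dilation of the boundary of a smooth convex body with a flat face will do. Put
\[
M=\bigcup_{l=1}^k(b_l+\tau S_d),\qquad M'=\bigcup_{l=1}^k(b_l+\tau S_{d'}),
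\]
where the $b_l$ are at mutual distances at least $C\tau$. For large $C$, different components are at least $4\tau$ apart, and this is a frame with $C_0$ depending only on $d'$. Take $k=\lfloor K/(2^{d'}C_0)\rfloor$, so that $k\asymp K$ for $K\geq K_0$. All the laws of Step 1 then satisfy (B). Hence (\ref{overlap}) proves Theorem \ref{intrinsic} (a).

\smallskip\noindent\underline{Step 3: a frame for (A).} Let $\tau_0$ be small, depending only on $m$. If $\tau\leq\tau_0$, use the frame of Step 2 with $k\asymp\tau^{-m}$ points $b_l\in[-1/2,1/2]^m$, except that $M'=[-1,1]^m$ when $d'=m$. If $\tau>\tau_0$, use $k=1$, $b_1=0$, $M=[-1,1]^d$ and $M'=[-1,1]^{d'}$.

In both cases $C_0$ depends only on $m$ and $k\asymp\tau^{-m}$. The manifolds $M$, $M_\omega$ and $M'$ lie in $[-1,1]^m$ and have volume at least one. Take $a=f\vol M'\asymp f\tau^{d'-m}$. All the laws of Step 1 then satisfy (A), and (\ref{overlap}) proves Theorem \ref{cube}.

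\smallskip\noindent\underline{Step 4: Gaussian noise.} Convolving two measures with the same law cannot decrease their common mass. So the bound of Step 2 with $\sigma=0$ remains valid under (G). It remains to prove the bound $(c(w/\tau)^p)^n$ for $w=\sigma\sqrt{\log(\tau/\sigma)}\leq\tau$.

Take the uniform laws on the manifolds $M$ and $M'$ of Step 2. Consider the points $b_l+(x,y,z)$ with $x\in[0,\tau]^d$, $y\in[0,w]^p$, $z\in\R^{m-d'}$ and $\|z\|\leq\sigma$. They form a set of Lebesgue measure at least $ck\tau^dw^p\sigma^{m-d'}$. On this set, the density of $Y_1$ under $M'$ is at least $ck^{-1}\tau^{-d'}\sigma^{d'-m}$. Under $M$, it is at least
\[
ck^{-1}\tau^{-d}\sigma^{d-m}e^{-\|y\|^2/(2\sigma^2)}\geq ck^{-1}\tau^{-d}\sigma^{d-m}(\sigma/\tau)^{p/2}\geq ck^{-1}\tau^{-d'}\sigma^{d'-m}.
\]
So the two laws of $Y_1$ dominate a common measure of mass $c(w/\tau)^p$. The laws of $\cY_n$ dominate its $n$-th power. \qed

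\medskip\noindent\textbf{Proof of Corollary \ref{gap}:}

The first formula is a special case of Theorem \ref{cube}. For $\cD=\{1,\dots,m\}$, the lower bound follows from the pair $\{m-1,m\}$. By Proposition \ref{onesided}, $\hat d(\tau/2,0)$ makes no error in dimension one. An error in dimension $d'\geq2$ forces $\cX_n$ to be $(d'-1,\tau/4,0)$-flat. By (\ref{upA}), this has probability at most $C^nn^{-2n/(d'-1)}\leq C^nn^{-2n/(m-1)}$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{alln}:}

\smallskip\noindent\underline{Lower bound.} Let $k=\lfloor cK\rfloor$ with $c$ small, and take $K_0$ so large that $k\asymp K$. If $n>k/2$, then $\log(1+n/K)$ is bounded away from zero, and the claim follows from Theorem \ref{intrinsic} (a).

Let $n\leq k/2$. Take $k$ round $d^*$-dimensional spheres of radius $\tau$, at least $2\tau$ apart, with the uniform law on their union. In each sphere choose a uniformly random great subsphere of dimension $d^*-1$, independently, and take the uniform law on the union of the subspheres. All these laws satisfy (B). The first law of the sample and the mixture of the second ones agree on the event that no two observations lie in the same sphere. This event has probability $\prod_{i<n}(1-i/k)\geq e^{-n^2/k}$, which gives the claim.

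\smallskip\noindent\underline{Upper bound.} Let $C_3$ be large. If $n\geq C_3K$, argue as in Corollary \ref{gap} with (\ref{upB}). The error of $\hat d(\tau/2,0)$ is at most
\[
\big(Ca(K/n)^{2/(d^*-1)}\big)^n\leq e^{-cn\log(1+n/K)}.
\]

Let $n<C_3K$. We use a variant of the correlation dimension of \cite{gp} that counts only disjoint pairs. Let $s_k$ be the smallest $s$ such that the sample contains $k$ disjoint pairs of points at distance at most $s$. Let $d=\dim M$, $V=\vol M$ and $t_k=(kV/n^2)^{1/d}$. We claim that there are $C_4$ and $c_4$ such that
\begin{equation}\label{pairs}
\PP\big(t_k/C_4\leq s_k\leq C_4t_k\big)\geq1-3e^{-k}\quad\mbox{for }1\leq k\leq c_4n^2/K.
\end{equation}
The constant $C_4$ is chosen below. After that, $c_4$ is chosen so small that $k\leq n/100$ and $C_4t_k\leq\tau/16$ in this range.

Let $s=t_k/C_4$. By Corollary \ref{upvol}, $\PP(\|X_1-X_2\|\leq s)\leq Cas^d/V$. There are at most $n^{2k}/k!$ choices of $k$ disjoint pairs. Hence, for large $C_4$,
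\[
\PP(s_k\leq s)\leq\big(eCan^2s^d/(kV)\big)^k\leq e^{-k}.
\]

For large $C_4$, Proposition \ref{nsw} also gives a partition of $M$ into $N\leq n^2/(1000k)$ cells of diameter at most $C_4t_k$. Call a cell heavy if its probability is at least $1/(2N)$. The heavy cells have total probability at least $1/2$. By Hoeffding's inequality, at least $n/12$ of the first $\lfloor n/2\rfloor$ observations fall in heavy cells, except with probability $e^{-n/24}\leq e^{-k}$.

If these observations contain $k$ disjoint pairs that each share a cell, then $s_k\leq C_4t_k$. Otherwise they occupy at least $n/12-2k\geq n/20$ heavy cells. In that case, reveal the remaining observations one at a time. Form a pair whenever one of them falls in one of these cells that has not yet been used. Until $k$ pairs are formed, each trial succeeds with conditional probability at least $(n/20-k)/(2N)\geq20k/n$. There are at least $n/2$ trials. By the Chernoff bound, fewer than $k$ of them succeed with probability at most $e^{-k}$. This proves (\ref{pairs}).

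Fix an integer $\Lambda$ with $2\log C_4/\log\Lambda<1/(2(d^*)^2)$, and let $k=\lfloor c_4n^2/(\Lambda K)\rfloor$. If $k=0$, the asserted bound is trivial. Otherwise, by (\ref{pairs}),
\[
\left|\frac{\log(s_{\Lambda k}/s_k)}{\log\Lambda}-\frac1d\right|<\frac1{2(d^*)^2}
\]
except with probability $6e^{-k}\leq Ce^{-cn^2/K}$. This inequality determines $d$ in $\{1,\dots,d^*\}$. Finally, $n^2/K\geq n\log(1+n/K)$. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{algo}:}

The proof of Proposition \ref{onesided} shows that, for each $i$, the initial vectors $v_{ij}$ lie within distance one of a subspace of dimension $\dim M$. By Lemma \ref{greedy}, their norms are at most $2^{\dim M}$ after $\dim M$ rounds. So the algorithm stops by then. Each round takes $O(n^2m)$ operations.

Suppose that it returns $d<\dim M$. For each $i$, the initial vectors $v_{ij}$ then lie within $2^d$ of the span of the $d$ pivots. Hence $\cY_n$ is $(d,2^{-d-1}\tau,2^{d+1}\sigma)$-flat. By Proposition \ref{onesided}, $\cX_n$ is $(d,2^{-d-2}\tau,2^{d+2}\sigma)$-flat. Now apply (\ref{upA}) or (\ref{upB}). \qed

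\medskip\noindent\textbf{Proof of Theorem \ref{adapt}:}

(a) Since $\hat r_{\dim M}(0)\geq\tau\geq r_n$, the estimator never exceeds $\dim M$. An error in dimension $d'$ forces $\cX_n$ to be $(d'-1,r_n,0)$-flat, and (\ref{upB}) applies.

(b) In the lower bound construction, take $d=d'-1$ and the frame of Step 2 with $k=\tau=a=1$. Then $P'$ is the uniform law on $S_{d'}$. Fix $\Gamma\geq1$, and now let $w=\Gamma h^2$. For large $n$, (\ref{deriv}) and Lemma \ref{diffeo} show that every $M_\omega$ has reach at least $c/\Gamma$ and volume comparable to that of $S_d$. So all the $P_\omega$ belong to one fixed model (B), and (\ref{distinct})--(\ref{null}) still hold.

By (\ref{null}) and the hypothesis on $\tilde d_n$, we have $\lambda^n(E\cap\{\tilde d_n\neq d\})\leq e^{-n}/2$ for large $n$. Then (\ref{distinct}) and (\ref{alt}) give
\[
(P')^n(\tilde d_n=d)\geq\tfrac12q^ne^{-n}\geq\big(c\,\Gamma n^{-2/d}\big)^n,
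\]
where $c$ does not depend on $\Gamma$. Since $\Gamma$ is arbitrary, the claim follows. \qed

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Known results on the reach}

Proposition \ref{federer} is Theorem 4.18 in \cite{federer}. Here $\Tan(M,x)$ is the tangent cone of $M$ at $x$. For a $d$-dimensional submanifold, with or without boundary or corners, this cone is contained in a $d$-dimensional linear subspace.

\begin{proposition}\label{federer}
A closed set $M\subset\R^m$ has reach at least $\tau$ if and only if
\[
\dist(y-x,\Tan(M,x))\leq\frac{\|y-x\|^2}{2\tau}\quad\mbox{for all }x,y\in M.
\]
\end{proposition}

The first statement of Proposition \ref{nsw} follows from Lemma 5.3 in \cite{nsw}. The second follows from the first by taking a maximal $(s/2)$-separated subset of $M$.

\begin{proposition}\label{nsw}
Let $M$ be a compact $d$-dimensional $\mathcal{C}^2$ submanifold of $\R^m$ without boundary and with reach at least $\tau$. Then $\vol(M\cap B(x,s))\geq cs^d$ for $x\in M$ and $s\leq\tau/4$. For $s\leq\tau$, the set $M$ has a partition into at most $C\vol M/s^d$ Borel sets of diameter at most $s$. The constants depend only on $d$.
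\end{proposition}

\section{Auxiliary geometric results}

The first lemma says that the rolling condition alone forces $d$-dimensional packing numbers, although the subspaces $T_x$ at different points are unrelated. Estimates of this kind belong to quantitative Reifenberg theory, see \cite{env}. The present case has a short direct proof, which uses a random partition of the type in \cite{ckr}.

\begin{lemma}\label{packing}
Let $A\subset\R^m$ satisfy $(R^d_r)$ and lie in a union of at most $K$ sets of diameter at most $r/8$. If the mutual distances in $A$ exceed $h$, where $0<h\leq r$, then $|A|\leq CK(r/h)^d$. The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and that $A$ is finite.

\smallskip\noindent\underline{Step 1.} Let $x\in A$ and $t\leq1/8$. The set $A\cap B(x,t)$ lies within $t/16$ of a $d$-dimensional disc of radius $t$. So it is covered by $C$ balls of radius $t/4$, and hence by $C$ balls of radius $t/2$ centred in $A$. By iteration, for each $\theta\in(0,1)$ it is covered by $C(d,\theta)$ sets of diameter at most $\theta t$.

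\smallskip\noindent\underline{Step 2.} Let $\varphi_t$ be the uniform probability density on the ball of radius $t$ about the origin of $\R^d$. Define $\psi_t$ and $\mathcal{E}_t$ by
\[
\psi_t(\|x\|)=(\varphi_t*\varphi_t)(x),\qquad\mathcal{E}_t(A)=\sum_{x,y\in A}\psi_t(\|x-y\|).
\]
The function $\psi_t$ is a normalized volume of the intersection of two balls. It is nonincreasing and vanishes on $[2t,\infty)$. By inclusion of balls,
\begin{equation}\label{shift}
\psi_s(u)\leq(1+\delta/s)^{2d}\,\psi_{s+\delta}(u')\quad\mbox{if }u\leq u'\leq u+\delta.
\end{equation}
For a family $F$ of points of $\R^d$, $\mathcal{E}_t(F)$ is the squared $L^2$ norm of $\sum_{x\in F}\varphi_t(\cdot-x)$. Moreover, $\varphi_t\leq(1+s/t)^d\,\varphi_{t+s}*\varphi_s$ pointwise. So Young's inequality gives
\begin{equation}\label{mono}
\mathcal{E}_t(F)\leq(1+s/t)^{2d}\,\mathcal{E}_s(F).
\end{equation}

Let $t\leq t_0$, where $t_0$ is small and depends only on $d$. Put $\rho=t^{3/4}$, $s=t^{5/4}$ and $g(t)=s+\rho^2$. Let $A'\subset A\cap B(z,\rho)$ with $z\in A$, and let $F$ be the projection of $A'$ on $z+T_z$, counted with multiplicity. The projection moves each point by at most $\rho^2/2$. So it does not increase distances, and it decreases them by at most $\rho^2$. By (\ref{mono}) and (\ref{shift}),
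\begin{equation}\label{local}
\mathcal{E}_t(A')\leq\mathcal{E}_t(F)\leq(1+t^{1/4})^{4d}\,\mathcal{E}_{g(t)}(A').
\end{equation}

\smallskip\noindent\underline{Step 3.} Let $z_1,z_2,\dots$ be a maximal subset of $A$ with mutual distances larger than $\rho/2$. Let $\zeta$ be uniform on $[\rho/2,\rho]$. Partition $A$ by assigning each point to the first $z_l$ at distance at most $\zeta$ from it.

Two points $x,y$ with $\|x-y\|\leq2t$ are separated only if $\zeta$ lies between $\|x-z_l\|$ and $\|y-z_l\|$ for some $z_l\in B(x,2\rho)$. By Step 1, there are at most $C$ such centres. So the two points are separated with probability at most $Ct/\rho=Ct^{1/4}$. Apply (\ref{local}) to each piece, sum over the pieces and take expectations. This gives
\[
(1-Ct^{1/4})\,\mathcal{E}_t(A)\leq(1+t^{1/4})^{4d}\,\mathcal{E}_{g(t)}(A).
\]
For small $t_0$, it follows that
\begin{equation}\label{step}
\mathcal{E}_t(A)\leq(1+Ct^{1/4})\,\mathcal{E}_{g(t)}(A)\quad\mbox{and}\quad g(t)\leq t/2\qquad\mbox{for }t\leq t_0.
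\end{equation}

\smallskip\noindent\underline{Step 4.} Replacing $h$ by $\min\{h,2t_0\}$ only changes the constant, so assume $h\leq2t_0$. Put $t_1=h/2$, and put $t_{l+1}=g^{-1}(t_l)$ as long as $t_l\leq g(t_0)$. This sequence at least doubles at each step, and it stops at some $t_*\in(g(t_0),t_0]$. Thus $\sum_lt_l^{1/4}\leq C$, and (\ref{step}) gives
\[
\mathcal{E}_{t_*}(A)\leq C\,\mathcal{E}_{h/2}(A)\leq C'|A|h^{-d}.
\]
The last inequality holds because only the terms with $x=y$ contribute to $\mathcal{E}_{h/2}(A)$.

By Step 1, $A$ splits into at most $CK$ groups of diameter at most $g(t_0)$. Since $\psi_{t_*}\geq c$ on $[0,t_*]$, the Cauchy--Schwarz inequality gives $\mathcal{E}_{t_*}(A)\geq c|A|^2/K$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{corollary}\label{upvol}
If $M$ is a $d$-dimensional manifold as in (A) or (B), then $\vol(M\cap B(x,s))\leq Cs^d$ for all $x\in\R^m$ and $s\leq\tau/16$. The constant $C$ depends only on $d$.
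\end{corollary}

\begin{proof}
Apply Lemma \ref{packing}, with $r=16s$ and $K=1$, to a maximal $h$-separated subset of $M\cap B(x,s)$. It shows that $M\cap B(x,s)$ is covered by $C(s/h)^d$ balls of radius $h$. Now let $h\to0$.
\end{proof}

The next lemma is a form of Theorem 4.19 in \cite{federer}.

\begin{lemma}\label{diffeo}
Let $M$ be a compact $d$-dimensional manifold with reach at least $2\tau$. Let $\Phi:\R^m\to\R^m$ be smooth, with $\|\nabla\Phi-I\|\leq1/10$ and $\|\nabla^2\Phi\|\leq1/(10\tau)$. Then $\Phi(M)$ has reach at least $\tau$, and $0.9^d\leq\vol\Phi(M)/\vol M\leq1.1^d$.
\end{lemma}

\begin{proof}
The map $\Phi$ is a diffeomorphism that multiplies distances by factors between $0.9$ and $1.1$. This gives the volume bounds. Its differential at $x\in M$ maps $\Tan(M,x)$ onto $\Tan(\Phi(M),\Phi(x))$. Let $y\in M$. By Proposition \ref{federer} and Taylor's formula, the distance from $\Phi(y)-\Phi(x)$ to the latter cone is at most
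\[
\Big(\frac{1.1}{4\tau}+\frac1{20\tau}\Big)\|y-x\|^2\leq\frac{\|\Phi(y)-\Phi(x)\|^2}{2\tau}.
\]
A second use of Proposition \ref{federer} finishes the proof.
\end{proof}

The last lemma is a standard property of greedy orthogonalization. See \cite{binev} for bounds of the same type.

\begin{lemma}\label{greedy}
Let finitely many vectors lie within $\delta$ of a subspace $T$ of dimension at most $e$, where $e\geq1$. Let $u$ be a longest one. Then their projections on $u^\perp$ lie within $2\delta$ of a subspace of dimension at most $e-1$.
\end{lemma}

\begin{proof}
Let $t$ be the projection of $u$ on $T$. If $t=0$, all the vectors have norm at most $\delta$. Otherwise, let $T'=T\cap t^\perp$. Write the projection on $T$ of one of the vectors $v$ as $\alpha t+t'$ with $t'\in T'$. Then $\|\alpha t\|\leq\|v\|\leq\|u\|$. The sine of the angle between $t$ and $u$ is at most $\delta/\|u\|$. Hence the projection of $\alpha t$ on $u^\perp$ has norm at most $\delta$. It follows that the projection of $v$ on $u^\perp$ is within $2\delta$ of the projection of $T'$.
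\end{proof}

\begin{thebibliography}{99}

\bibitem{reach} E. Aamari, J. Kim, F. Chazal, B. Michel, A. Rinaldo, L. Wasserman, Estimating the reach of a manifold, Electron. J. Stat. 13 (2019) 1359--1399.

\bibitem{al} E. Aamari, C. Levrard, Nonasymptotic rates for manifold, tangent space and curvature estimation, Ann. Statist. 47 (2019) 177--204.

\bibitem{binev} P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova, P. Wojtaszczyk, Convergence rates for greedy algorithms in reduced basis methods, SIAM J. Math. Anal. 43 (2011) 1457--1472.

\bibitem{bjpr} A. Block, Z. Jia, Y. Polyanskiy, A. Rakhlin, Intrinsic dimension estimation using Wasserstein distance, J. Mach. Learn. Res. 23 (2022).

\bibitem{ckr} G. Calinescu, H. Karloff, Y. Rabani, Approximation algorithms for the 0-extension problem, SIAM J. Comput. 34 (2005) 358--372.

\bibitem{cs} F. Camastra, A. Staiano, Intrinsic dimension estimation: advances and open problems, Inform. Sci. 328 (2016) 26--41.

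\bibitem{ch} J. A. Costa, A. O. Hero, Geodesic entropic graphs for dimension and entropy estimation in manifold learning, IEEE Trans. Signal Process. 52 (2004) 2210--2221.

\bibitem{divol} V. Divol, Minimax adaptive estimation in manifold inference, Electron. J. Stat. 15 (2021) 5888--5932.

\bibitem{env} N. Edelen, A. Naber, D. Valtorta, Effective Reifenberg theorems in Hilbert and Banach spaces, Math. Ann. 374 (2019) 1139--1218.

\bibitem{federer} H. Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959) 418--491.

\bibitem{fo} K. Fukunaga, D. R. Olsen, An algorithm for finding intrinsic dimensionality of data, IEEE Trans. Comput. C-20 (1971) 176--183.

\bibitem{gp} P. Grassberger, I. Procaccia, Measuring the strangeness of strange attractors, Physica D 9 (1983) 189--208.

\bibitem{gs} L. Grillet, J. Souto, Effective estimation of the dimensions of a manifold from random samples, arXiv:2209.01839 (2022).

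\bibitem{krw} J. Kim, A. Rinaldo, L. Wasserman, Minimax rates for estimating the dimension of a manifold, J. Comput. Geom. 10 (2019) 42--95; arXiv:1605.01011.

\bibitem{lb} E. Levina, P. J. Bickel, Maximum likelihood estimation of intrinsic dimension, in: Advances in Neural Information Processing Systems 17 (2004).

\bibitem{lw} N. Littlestone, M. Warmuth, Relating data compression and learnability, Technical report, University of California, Santa Cruz (1986).

\bibitem{nsw} P. Niyogi, S. Smale, S. Weinberger, Finding the homology of submanifolds with high confidence from random samples, Discrete Comput. Geom. 39 (2008) 419--441.

\bibitem{rs} A. Rodr\'iguez-Casal, P. Saavedra-Nieves, Minimax Hausdorff estimation of density level sets, arXiv:1905.02897 (2019).

\bibitem{isomap} J. B. Tenenbaum, V. de Silva, J. C. Langford, A global geometric framework for nonlinear dimensionality reduction, Science 290 (2000) 2319--2323.

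\end{thebibliography}

\end{document}
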